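# A short proof that the quantum de Rham complex of a prehomogeneous vector space is dual to the BGG resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinel'shchikov, Stolin and Vaksman proved that the universal differential calculus on a quantum prehomogeneous vector space of commutative parabolic type has classical dimensions, is exact, and is dual to the generalized Bernstein–Gelfand–Gelfand (BGG) resolution. We derive all three statements from one elementary comparison of complexes. The proof needs no presentation of the calculus and no specialization to $q=1$. It does not assume that the BGG complex is exact, and it works for every $q$ that is not a root of unity.

## 1. Introduction

### Known results

The algebra $A=\mathbb C[\mathfrak p^-]_q$ and its first order differential calculus were constructed in [SV]. The theorem stated in Section 2 is the main result of Sinel'shchikov, Stolin and Vaksman [SSV], who proved it for transcendental $q$. Their proof has four parts.

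1. They present the calculus by R-matrix relations. They find its dimensions from the eigenvalues of the R-matrix, continuity in $q$ and the diamond lemma.
2. They obtain exactness of the de Rham and BGG complexes by specialization from the classical theorems.
3. They identify the terms of the two complexes by another specialization.
4. They match the differentials by enlarging the calculus, using dyslectic modules in a braided category.

A parallel theory exists for the compact quantum flag manifold. For all $q$ that are not roots of unity, Heckenberger and Kolb computed the dimensions [HK2] and proved exactness of the quantum BGG complex [HK3]. They then proved the duality [HK4], using both papers and Takeuchi's equivalence.

Krähmer and Tucker-Simmons [KT] expressed the Dolbeault complex through the Koszul complex of the quantized nilradical. Recently Tanisaki [Tan] rebuilt the calculus from the quadratic dual of that algebra, checking the Leibniz rule and covariance by direct computation. Benner [Ben] reproved the dimension formula for projective spaces by means of codifferential calculi. These flag manifold results concern a different algebra from $A$.

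### What is new

The contribution of this paper is the proof. Its key step is Lemma 4: for purely formal reasons, the universal calculus is exact at forms with constant or linear coefficients. This small amount of exactness determines the whole dual complex (Lemma 1). We compare the dual complex first with a Koszul resolution, which gives dimensions and exactness, and then with the BGG complex, which gives the duality.

We therefore never compute a relation between differential forms, and never construct a product on a candidate complex. Beyond the definitions, the inputs are three textbook facts about $U_q\mathfrak g$, listed in Section 3. Exactness of the BGG complex is a consequence of the proof. The proof also covers all complex $q$ that are not roots of unity, an extension hoped for at the end of [SSV].

The other lemmas are forms of known ideas. Each is credited and proved below.

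## 2. Definitions and statement

The ground field $\mathbb K$ is either the field of rational functions $\mathbb C(q^{1/s})$ used in [SSV], or $\mathbb C$ with $q\neq0$ not a root of unity.

**Roots.** Let $\mathfrak g$ be a simple complex Lie algebra with simple roots $\alpha_i$, positive roots $\Phi^+$, root lattice $Q$ and Weyl group $W$. Let $\rho$ be half the sum of the positive roots. Fix a simple root $\alpha=\alpha_{i_0}$ that has coefficient 1 in the highest root, and let $J$ be the set of the other indices.

For $\mu\in Q$, let $\deg\mu$ be the coefficient of $\alpha$ in $\mu$. Every positive root has degree 0 or 1. Let $\Psi$ be the set of roots of degree 1, and put $n=|\Psi|=\dim\mathfrak p^-$. A weight $\lambda$ is *$J$-dominant* if $(\lambda,\alpha_j)\ge0$ for all $j\in J$.

Put $w\cdot\lambda=w(\lambda+\rho)-\rho$ and $\Phi_w=\{\beta\in\Phi^+:w^{-1}\beta<0\}$. Then $|\Phi_w|=\ell(w)$ and $w\cdot0=-\sum_{\beta\in\Phi_w}\beta$. Let $W_J=\langle s_j:j\in J\rangle$. The set
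$$W^J=\{w:\Phi_w\subset\Psi\}=\{w:w\cdot0\text{ is $J$-dominant}\}$$
consists of the shortest representatives of the cosets $W_Jw$. For $w\in W^J$ we have
$$\deg(w\cdot0)=-\ell(w),\qquad\text{and}\qquad ws_i\in W^J\ \text{ whenever }w\alpha_i<0. \tag{1}$$
The second statement holds because then $\Phi_{ws_i}=\Phi_w\setminus\{-w\alpha_i\}$.

**Modules.** Let $U=U_q\mathfrak g$, with antipode $S$, grouplike $K_i$ and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
We write $\Delta u=u_{(1)}\otimes u_{(2)}$ and use the following subalgebras:

- $U^0$ is generated by all $K_i^{\pm1}$, and $U^-$ by all $F_i$.
- $U_J^-$ is generated by the $F_j$ with $j\in J$.
- $U_J$ is generated by $U^0$ and the $E_j,F_j$ with $j\in J$.
- $P$ is generated by $U_J$ and $E_{i_0}$.

All modules over $U$ or $U_J$ are sums of weight spaces with weights in $Q$. They are thus graded by degree: $M=\bigoplus_r M[r]$. The graded dual $M^*$ has the action $(uf)(m)=f(S(u)m)$. We write ${}^*M$ for the same space with $S^{-1}$ in place of $S$. On modules with finite-dimensional components these two exact functors are mutually inverse. They are also isomorphic to each other, since $S^2$ is inner.

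Let $L$ be a finite-dimensional $U_J$-module concentrated in one degree. Let $E_{i_0}$ act on it by zero, and put $N(L)=U\otimes_PL$. The top component of $N(L)$ is $L$. For $J$-dominant $\lambda$, let $L(\lambda)$ be the simple $U_J$-module with highest vector $v_\lambda$ of weight $\lambda$, and put $N(\lambda)=N(L(\lambda))$.

**The calculus.** Put $A=N(0)^*$. For $a\in A$, $f\in N(L)^*$, $u\in U$ and $v\in L$, define
$$
\begin{aligned}
(af)(u\otimes v)&=a(u_{(2)}v_0)\,f(u_{(1)}\otimes v),\\
(fa)(u\otimes v)&=f(u_{(2)}\otimes v)\,a(u_{(1)}v_0).
\end{aligned}\tag{2}
$$
For $L=L(0)$ this makes $A$ a $U$-module algebra, graded in degrees $\geq0$, with $A[0]=\mathbb K$. In general it makes $N(L)^*$ a *covariant* $A$-bimodule, meaning that $u(afb)=(u_{(1)}a)(u_{(2)}f)(u_{(3)}b)$.

Put $\Omega^1=N(-\alpha)^*$, and let $d:A\to\Omega^1$ be the transpose of
$$N(-\alpha)\to N(0),\qquad v_{-\alpha}\mapsto F_{i_0}v_0.$$
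It is a derivation, since $F_{i_0}(v_0\otimes v_0)=F_{i_0}v_0\otimes v_0+v_0\otimes F_{i_0}v_0$. We check in Section 5 that $\Omega^1=A\,dA$.

The *universal calculus* $\Omega=\bigoplus_{k\ge0}\Omega^k$ is the largest differential graded algebra that is generated by $A$ and $dA$ and begins with $d:A\to\Omega^1$. Its construction is recalled in Section 5. In [SSV] it is called $\Lambda(\mathfrak p^-)_q$.

**The BGG complex.** The Verma module $M(0)$ contains a unique copy of each Verma module $M(w\cdot0)$. Moreover $M(w\cdot0)\subset M(w'\cdot0)$ when $w'\le w$ in the Bruhat order ([Jos, §4.4]; [HK3, §3.4]). With the signs of [BGG], the inclusions with $\ell(w)=\ell(w')+1$ form a complex with terms $\bigoplus_{\ell(w)=k}M(w\cdot0)$.

Pass to the largest $U_J$-locally finite quotients. This replaces $M(w\cdot0)$ by $N(w\cdot0)$ if $w\in W^J$, and by 0 otherwise. The result is the *generalized BGG complex*
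$$\cdots\to C_1\to C_0\to\mathbb K\to0,\qquad C_k=\bigoplus_{w\in W^J,\ \ell(w)=k}N(w\cdot0),$$
where the last map sends $v_0$ to $1$. Up to sign, the components of its differential are the *standard maps*, that is, the maps induced by the inclusions of Verma modules.

> **Theorem.**
>
> **(a)** The space $\Omega^k[k]$ of $k$-forms with constant coefficients has dimension $\binom nk$. Both multiplication maps
> $$A\otimes\Omega^k[k]\to\Omega^k,\qquad \Omega^k[k]\otimes A\to\Omega^k$$
> are bijective. Hence $\dim\Omega^k[k+r]=\binom nk\binom{n+r-1}{r}$ for $r\ge0$, as in the classical case.
>
> **(b)** The de Rham complex $0\to\mathbb K\to\Omega^0\to\cdots\to\Omega^n\to0$ is exact.
>
> **(c)** Its graded dual is isomorphic to the generalized BGG complex, as a complex of $U$-modules. The corresponding isomorphisms $\Omega^k\cong C_k^*$ are maps of $A$-bimodules. In particular, the generalized BGG complex is exact.

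## 3. Three standard facts

**(F1) The PBW basis and the Levendorskii–Soibelman relations** ([Jan, Ch. 8], [LS], [DP, §9]). Take a reduced expression of the longest element of $W$ that begins with one for the longest element of $W_J$. Let $x_1,\dots,x_n\in U^-$ be the last $n$ Lusztig root vectors. Their weights are $-\beta_1,\dots,-\beta_n$, where $\Psi=\{\beta_1,\dots,\beta_n\}$.

The *ordered monomials* $x_n^{a_n}\cdots x_1^{a_1}$ form a basis of $U^-$ as a right $U_J^-$-module, and hence of $U$ as a right $P$-module. For $i<j$, the product $x_ix_j$ is a multiple of $x_jx_i$ plus a polynomial in $x_{i+1},\dots,x_{j-1}$. Every $x_a$ has degree $-1$, so
$$x_ix_j\in\mathbb K\,x_jx_i+\sum_{i<a,b<j}\mathbb K\,x_ax_b\qquad(i<j).\tag{3}$$

**(F2) Weyl's character formula** ([Jan, Ch. 5], [APW]). For $J$-dominant $\lambda$,
$$\operatorname{ch}L(\lambda)\prod_{\beta\in\Phi^+\setminus\Psi}(1-e^{-\beta})=\sum_{y\in W_J}(-1)^{\ell(y)}e^{y\cdot\lambda}.$$

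**(F3) The Casimir condition** ([Lus, §6.1], [Jan, Ch. 6]). If $M(\lambda)$ contains a nonzero vector of weight $\nu$ that is killed by all $E_i$, then $|\nu+\rho|=|\lambda+\rho|$.

We record a consequence of (F1). Applying (3) inside a word replaces it by lexicographically larger words of the same length, and does not increase the largest index that occurs. Repeated application therefore ends in ordered monomials. So the span $B_j$ of the ordered monomials in $x_1,\dots,x_j$ is a subalgebra. Put $B=B_n$. Then
$$N(L)=B\otimes L\quad\text{as graded left $B$-modules.}\tag{4}$$
In particular $\dim A[r]=\binom{n+r-1}{r}$.

## 4. Linear complexes

A *linear complex* is a complex of graded left $B$-modules
$$\cdots\xrightarrow{\partial}X_1\xrightarrow{\partial}X_0\xrightarrow{\partial}X_{-1}=\mathbb K\to X_{-2}=0$$
such that multiplication $B\otimes X_k[-k]\to X_k$ is bijective for every $k\ge0$. Here $\mathbb K$ lies in degree 0, and $\partial$ preserves degrees. For $k\ge 0$ the differential restricts to a map
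$$\tau_k:X_k[-k]\longrightarrow Z_k(X):=\{x\in X_{k-1}[-k]:\partial x=0\}.$$
Call $X$ *nondegenerate* if every $\tau_k$ is injective, and *saturated* if every $\tau_k$ is bijective.

An exact linear complex is saturated. Indeed, $\tau_k$ is onto by exactness at $X_{k-1}$, and its kernel is the image of $X_{k+1}[-k]=0$.

The next lemma is the familiar uniqueness of the linear part of a minimal resolution. A similar comparison, for two exact complexes at $q=1$, appears in [HK4, §2.2].

**Lemma 1.** *Let $X$ be a nondegenerate linear complex and $Y$ a saturated one. Then the identity of $\mathbb K$ extends to an injective chain map $f:X\to Y$. It is bijective if $X$ is saturated. It is $U$-linear if $X$ and $Y$ are complexes of $U$-modules.*

*Proof.* Suppose that injective maps $f_i$ commuting with $\partial$ are given for $i<k$. Then $f_{k-1}$ embeds $Z_k(X)$ in $Z_k(Y)$. Put
$$g=(\tau_k^Y)^{-1}f_{k-1}\tau_k^X:X_k[-k]\to Y_k[-k],\qquad f_k=\mathrm{id}_B\otimes g.$$
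The map $f_k$ is injective. It satisfies $\partial f_k=f_{k-1}\partial$, since this holds on generators.

Suppose $X$ is saturated. By induction $f_{k-1}$ and $f_{k-2}$ are bijective. Hence so are $Z_k(X)\to Z_k(Y)$, $g$ and $f_k$.

Suppose $X$ and $Y$ are complexes of $U$-modules. Their top components are killed by $E_{i_0}$, so (4) gives $X_k=N(X_k[-k])$ and $Y_k=N(Y_k[-k])$. By induction $g$ is $U_J$-linear, and $f_k$ is the $U$-linear map that it induces. ∎

The next lemma is a case of Priddy's theorem that PBW algebras are Koszul [Pri]. Here the usual construction of a Koszul complex by mapping cones proves it directly.

**Lemma 2.** *There is an exact linear complex $X$ with $\dim X_k[-k]=\binom nk$ for all $k\ge0$.*

*Proof.* Put $\mathfrak a_j=Bx_1+\dots+Bx_j$ and $R_j=B/\mathfrak a_j$. Since $B_j$ is a graded subalgebra, $\mathfrak a_j$ is the span of the ordered monomials that involve at least one of $x_1,\dots,x_j$. So the ordered monomials in $x_{j+1},\dots,x_n$ form a basis of $R_j$.

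By (3), $\mathfrak a_{j-1}x_j\subset\mathfrak a_{j-1}$. Thus right multiplication by $x_j$ is an endomorphism of the left module $R_{j-1}$. On the basis it raises the exponent of $x_j$ by one. We get an exact sequence
$$0\to R_{j-1}\langle1\rangle\xrightarrow{\ \cdot x_j\ }R_{j-1}\to R_j\to0,$$
where $\langle1\rangle$ lowers all degrees by one.

We claim that $R_j$ has a graded free resolution whose $k$-th term has a basis of $\binom jk$ elements of degree $-k$. This is clear for $R_0=B$. Given such a resolution $G$ of $R_{j-1}$, lift $\cdot x_j$ to a chain map $G\langle1\rangle\to G$. Its mapping cone resolves $R_j$. The $k$-th term of the cone is $G_k\oplus G_{k-1}\langle1\rangle$, which is free on
$$\binom{j-1}{k}+\binom{j-1}{k-1}=\binom jk$$
elements of degree $-k$. This proves the claim. Finally, $R_n=\mathbb K$. ∎

## 5. The dual de Rham complex is linear and saturated

The following lemma is an elementary graded form of Takeuchi's equivalence [Tak].

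**Lemma 3.**

*(i) $N(L)^*$ is free on its lowest component $L^*$, both as a left and as a right $A$-module.*

*(ii) Let $M$ be a covariant $A$-bimodule with $M=A\cdot M[k]$ and $\dim M[k]<\infty$. Put $L=({}^*M)[-k]$. Then $M\cong N(L)^*$ as covariant bimodules.*

*Proof.* (i) Let $\pi:N(L)\to L$ be the projection onto the top component. Its kernel is stable under the Hopf subalgebra $U^-U^0$, so we can give $L$ the quotient action of $U^-U^0$. By (2), the transpose of the multiplication $A\otimes L^*\to N(L)^*$ is
$$\phi:N(L)\to N(0)\otimes L,\qquad u\otimes v\mapsto u_{(2)}v_0\otimes\pi(u_{(1)}\otimes v).$$
This map is $U^-U^0$-linear when the target carries the opposite coproduct.

The image of $\phi$ contains $v_0\otimes L$. If it contains $y\otimes L$ for a weight vector $y$, then it contains $F_iy\otimes L$, because
$$F_i(y\otimes v)=F_iy\otimes v+K_i^{-1}y\otimes F_iv.$$
So $\phi$ is onto. By (4), its source and target have the same finite dimension in each degree. Hence $\phi$ is bijective. The same argument treats right multiplication, using $F_i(v\otimes y)=F_iv\otimes y+K_i^{-1}v\otimes F_iy$.

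(ii) The space $L$ is the top component of ${}^*M$, so its inclusion induces a $U$-linear map $N(L)\to{}^*M$. The transpose is
$$\theta:M\to N(L)^*,\qquad\theta(m)(u\otimes v)=v\big(S^{-1}(u)m\big).$$
For degree reasons, $v(am)=a(v_0)v(m)=v(ma)$ for all $v\in L$. Also $(S^{-1}(u)a)(v_0)=a(uv_0)$. Covariance now gives
$$
\begin{aligned}
\theta(am)(u\otimes v)&=v\big((S^{-1}(u_{(2)})a)\,(S^{-1}(u_{(1)})m)\big)\\
&=a(u_{(2)}v_0)\,\theta(m)(u_{(1)}\otimes v).
\end{aligned}
$$
So $\theta(am)=a\theta(m)$, and likewise $\theta(ma)=\theta(m)a$.

The map $\theta$ identifies $M[k]$ with $L^*$. By (i), the composite $A\otimes M[k]\to M\to N(L)^*$ is therefore bijective. The first map is onto by assumption, so both maps are bijective. ∎

**One-forms.** Since $F_jv_0=0$ for $j\in J$, we have $N(0)[-1]=U_J^-F_{i_0}v_0$. So the map $L(-\alpha)\to N(0)[-1]$ is a surjection from a simple module onto a nonzero one. It is thus bijective, and so is its transpose:
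$$d:A[1]\xrightarrow{\ \sim\ }\Omega^1[1].\tag{5}$$
By Lemma 3(i),
$$\Omega^1=A\cdot d(A[1])=d(A[1])\cdot A.\tag{6}$$

**Higher forms.** We recall the standard construction of $\Omega$ [KS, Ch. 12]. The free differential graded algebra over $A$ has terms $\widehat\Omega^k=A\otimes(A/\mathbb K)^{\otimes k}$. Its elements are written $a_0\,da_1\cdots da_k$, and
$$d(a_0\,da_1\cdots da_k)=da_0\,da_1\cdots da_k.$$
Let $\mathcal N$ be the kernel of the surjection $\widehat\Omega^1\to\Omega^1$, and let $I$ be the two-sided ideal generated by $\mathcal N$. By the Leibniz rule, $I+dI$ is the smallest $d$-stable ideal containing $\mathcal N$. Therefore
$$\Omega=\widehat\Omega/(I+dI).$$
The algebra $U$ acts on $\widehat\Omega$ through the coproduct. This action commutes with $d$ and preserves $I$. So $\Omega$ is a $U$-module algebra, and $d$ is $U$-linear.

By (6), $\Omega^k=A\cdot(d(A[1]))^k$. Hence $\Omega^k[k]=(d(A[1]))^k$ is finite-dimensional and generates $\Omega^k$ as a left module. Lemma 3(ii) gives an isomorphism of covariant bimodules
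$$\Omega^k\cong N(L_k)^*,\qquad\text{with $L_k$ concentrated in degree $-k$.}\tag{7}$$

Augment the complex by $\Omega^{-1}=\mathbb K$ and $\Omega^{-2}=0$, and put $D_k={}^*\Omega^k$. By (7) and (4), $D$ is a linear complex of $U$-modules.

**Lemma 4.** *For every $k\ge0$ the sequence*
$$\Omega^{k-2}[k]\xrightarrow{d}\Omega^{k-1}[k]\xrightarrow{d}\Omega^k[k]\to0$$
*is exact. Equivalently, $D$ is saturated.*

*Proof.* The augmented complex $0\to\mathbb K\to\widehat\Omega^0\to\widehat\Omega^1\to\cdots$ is exact. To see this, write $A=\mathbb K\oplus A_+$, where $A_+$ is the part of positive degree. The map $d$ kills the summand of $\widehat\Omega^k$ with $a_0\in\mathbb K$. It maps the summand with $a_0\in A_+$ bijectively onto the summand of $\widehat\Omega^{k+1}$ with $a_0\in\mathbb K$.

For $k\ge0$, say that an element of $\widehat\Omega^k[r]$ has *excess* $r-k$. Nonzero elements have excess at least 0, and excess is additive under multiplication. By (5), $\mathcal N$ lies in excess at least 1. Hence so does $I$, and therefore
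$$(I+dI)\cap\widehat\Omega^k[k]=d\big(I\cap\widehat\Omega^{k-1}[k]\big).$$

Let $\xi\in\widehat\Omega^{k-1}[k]$ represent a closed form of $\Omega$. By the last formula, $d\xi=d\eta$ for some $\eta\in I\cap\widehat\Omega^{k-1}[k]$. Then $\xi-\eta$ is closed in $\widehat\Omega$, hence exact. So the class of $\xi$ is exact in $\Omega$.

Finally, $\widehat\Omega^{k+1}[k]=0$. So every element of $\widehat\Omega^k[k]$ is closed, hence exact. This gives surjectivity on the right.

The dual sequence is $0\to D_k[-k]\to D_{k-1}[-k]\to D_{k-2}[-k]$. Its exactness says that $\tau_k$ is bijective. ∎

## 6. The BGG complex is linear and nondegenerate

By (1) and (4), $C$ is a linear complex, with
$$C_k[-k]=\bigoplus_{w\in W^J,\ \ell(w)=k}L(w\cdot0).$$
The first of the following two facts goes back to Kostant [Kos]. The second amounts to the nonvanishing of standard maps, due to Lepowsky [Lep] at $q=1$; see [HK4, §4.2] for the quantum case. We prove both directly.

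**Lemma 5.** $\dim C_k[-k]=\binom nk$.

*Proof.* Take $\lambda=w\cdot0$ in (F2), multiply by $(-1)^{\ell(w)}$, and sum over $w\in W^J$. By Weyl's denominator formula, the right side becomes
$$\sum_{y\in W}(-1)^{\ell(y)}e^{y\cdot0}=\prod_{\beta\in\Phi^+}(1-e^{-\beta}).$$
Cancelling the factors with $\beta\notin\Psi$ gives
$$\sum_{k\ge0}(-1)^k\operatorname{ch}C_k[-k]=\prod_{\beta\in\Psi}(1-e^{-\beta}).$$
Now compare the terms of degree $-k$. ∎

**Lemma 6.** *The complex $C$ is nondegenerate.*

*Proof.* The map $\tau_0$ is bijective, so let $k\ge1$. The summands $L(w\cdot0)$ of $C_k[-k]$ are simple and pairwise non-isomorphic, and $\tau_k$ is $U_J$-linear. It therefore suffices to show that $\partial v_{w\cdot0}\ne0$ for each of them.

By (1), removing the last letter of a reduced word for $w$ gives an element $w'\in W^J$ of length $k-1$. Put $\mu=w\cdot0$ and $\lambda=w'\cdot0$. Let $m\in M(\lambda)$ be the highest vector of the submodule $M(\mu)$. We show that its image in $N(\lambda)$ is nonzero.

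Let $T=U_J^-v_\lambda$ be the top component of $M(\lambda)$. By (F1), $M(\lambda)=B\otimes T$, and the projection onto $N(\lambda)=B\otimes L(\lambda)$ is induced by $T\to L(\lambda)$. Since $\deg\mu=\deg\lambda-1$, we can write uniquely
$$m=\sum_{a=1}^n x_at_a,\qquad t_a\in T\text{ of weight }\mu+\beta_a.$$
Among the indices with $t_a\neq0$, choose $c$ so that $\gamma=\beta_c$ has maximal height. Let $\nu=\mu+\gamma$ be the weight of $t_c$. It suffices to prove that $\nu=\lambda$, because then $t_c$ is a nonzero multiple of $v_\lambda$ and survives in $L(\lambda)$.

Let $j\in J$. The commutator $[E_j,x_a]$ lies in $U^-U^0$ and has weight $-\beta_a+\alpha_j$. By (F1), it lies in the sum of the spaces $x_bU_J^-U^0$ with $\operatorname{ht}\beta_b<\operatorname{ht}\beta_a$. By the choice of $c$, the coefficient of $x_c$ in $E_jm$ is therefore $E_jt_c$. Since $E_jm=0$, we get $E_jt_c=0$. Also $E_{i_0}T=0$.

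Now (F3) gives
$$|w\rho+\gamma|=|\nu+\rho|=|\lambda+\rho|=|\rho|.$$
Expanding the square gives $(\rho,(w^{-1}\gamma)^\vee)=-1$. So $w^{-1}\gamma=-\alpha_i$ for some simple root $\alpha_i$. It follows that $\nu=ws_i\cdot0$ and $w\alpha_i<0$. By (1), $\nu$ is $J$-dominant.

Since $\nu$ is a weight of $T$, we have $\lambda-\nu=\sum_{j\in J}r_j\alpha_j$ with all $r_j\ge0$. Then
$$0=|\lambda+\rho|^2-|\nu+\rho|^2=\sum_{j\in J}r_j\,(\alpha_j,\lambda+\nu+2\rho).$$
Each inner product on the right is positive, because $\lambda$ and $\nu$ are $J$-dominant. So all $r_j$ vanish, and $\nu=\lambda$. ∎

## 7. Proof of the theorem

The complex $X$ of Lemma 2 is exact, hence saturated. The complex $D$ is saturated by Lemma 4. By Lemma 1, $X\cong D$ as complexes of graded $B$-modules. So $D$ is exact and $\dim D_k[-k]=\binom nk$. Dualizing gives (b) and $\dim\Omega^k[k]=\binom nk$. The rest of (a) follows from (7), Lemma 3(i) and (4).

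The complex $C$ is nondegenerate by Lemma 6. So Lemma 1 gives an injective map $f:C\to D$ of complexes of $U$-modules. By Lemma 5, $C_k[-k]$ and $D_k[-k]$ both have dimension $\binom nk$. Hence $f$ is bijective on these spaces, and so it is an isomorphism.

Each $f_k$ is induced by an isomorphism of $U_J$-modules $C_k[-k]\to L_k$. By (2) and (7), its transpose $\Omega^k\to C_k^*$ is a map of $A$-bimodules. This proves (c). ∎

## 8. Supplement: the algebra $A$ is quadratic

The paper [SSV] also proves that $A$ is quadratic, a result it credits to [HK1]. We did not need this, but it follows quickly from standard properties of the Drinfeld pairing.

Let $U^+$ be generated by the $E_i$. For $y\in U^-U^0$ and $e,e'\in U^+$, the pairing satisfies
$$\langle y,ee'\rangle=\langle y_{(2)},e\rangle\langle y_{(1)},e'\rangle,\qquad \langle yK_i,e\rangle=\langle y,e\rangle.$$
The PBW bases of $U^-$ and $U^+$ are dual to each other up to nonzero scalars [Jan, 6.12–6.13 and 8.29].

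Let $e_1,\dots,e_n\in U^+$ be the root vectors of weights $\beta_1,\dots,\beta_n$, and let $B^+$ be the span of their ordered monomials. The $e_a$ satisfy relations of the form (3). These relations reduce every word to ordered monomials, which are linearly independent. So $B^+$ is an algebra, and it is defined by these $\binom n2$ quadratic relations.

The kernel of $U^-\to N(0)$ is spanned by the PBW monomials that involve a root of degree 0. By duality of the PBW bases, the rule $e\mapsto\big(yv_0\mapsto\langle y,e\rangle\big)$ is therefore a well-defined linear bijection $B^+\to A$. It is multiplicative by (2). Hence $A$ is quadratic.
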